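\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\zh}{\widehat{\mathbf{z}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{Spherical friezes via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All distances between $n$ points on a sphere can be computed rationally from $O(n)$ measurements by means of Waddle's spherical friezes. We give short proofs of the main theorems about these friezes: glide symmetry, the Laurent phenomenon, recovery from a path, and the correspondence between Heronian and Cayley-Menger friezes. The proofs use no computer algebra and no flips of triangulations, and they work for every value of the curvature, including zero.
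\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
Up to rotation, $n$ points on a two-dimensional sphere have $2n-3$ degrees of freedom, while they span $\binom n2$ distances. One would like to compute all these distances from $O(n)$ measurements, without roots or trigonometric functions. Waddle~\cite{W} found two ways to do so, each recorded by an array called a \emph{spherical frieze}. These arrays extend the planar friezes of Fomin and Setiabrata~\cite{FS}, which are modeled on those of Coxeter~\cite{C}.

In this paper we reprove the four main results of~\cite{W}. The statements are Waddle's, and for the plane they are due to Fomin and Setiabrata. The only earlier proofs we know are in these two papers. We keep their strategy of realizing a frieze by a polygon, and simplify it in three ways.
\begin{itemize}
\item The Laurent phenomenon is proved in~\cite{W} by flipping and trimming triangulations, with separate arguments for pentagons and a hexagon. We walk once through a fixed triangulation.
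\item Three steps of~\cite{W} are ideal membership tests done by computer (Propositions~4.7 and~4.10 and Remark~6.5). None is needed here. We regard the Cayley-Menger matrix as a Gram matrix and expand one $4\times4$ determinant. For glide symmetry, we propagate in one direction only.
\item A Cayley-Menger frieze is lifted to a Heronian one in~\cite{W} by verifying polynomial identities and then matching two recurrences. We lift each diamond separately and adjust signs.
\end{itemize}
No result of~\cite{W} or~\cite{FS} is assumed.

\subsection*{Main results}
Fix $K\in\C$ and $n\ge4$. If $K=1/R^2\ne0$, let $\bfS\subset\C^3$ be the sphere of radius~$R$ about the origin. Its points have the \emph{measurements}
\[
x(A,B)=(A-B)\cdot(A-B),\qquad S(A,B,C)=\tfrac2R\det(A,B,C).
\]
If $K=0$, let $\bfS=\C^2$, with the same~$x$, and let $S$ be four times the signed area. We write $\Aut(\bfS)$ for the group of orientation-preserving isometries, that is, bijections of~$\bfS$ preserving $x$ and~$S$.

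An \emph{$n$-gon} is any tuple $P=(A_1,\dots,A_n)\in\bfS^n$, with repetitions allowed. We read indices modulo~$n$ and abbreviate $x_{ij}=x(A_i,A_j)$ and $S_{ijk}=S(A_i,A_j,A_k)$. The measurements of a quadrilateral are named
\begin{equation}\label{eq:names}
\begin{gathered}
a=x_{14},\quad b=x_{12},\quad c=x_{23},\quad d=x_{34},\quad e=x_{13},\quad f=x_{24},\\
p=S_{123},\quad q=S_{134},\quad r=S_{124},\quad s=S_{234}.
\end{gathered}
\end{equation}
We use two polynomials, the second of which is symmetric in its arguments:
\[
\delta(e)=e\bigl(1-\tfrac{Ke}{4}\bigr),\qquad H(b,c,e)=-e^2+2e(b+c)-(b-c)^2-Kbce.
\]

\begin{definition}[{\cite[Definition 4.5]{W}}]
A \emph{Heronian diamond} is a tuple of complex numbers $(a,b,c,d,e,f,p,q,r,s)$ such that
\begin{gather}
p^2=H(b,c,e),\quad q^2=H(a,d,e),\quad r^2=H(a,b,f),\quad s^2=H(c,d,f),\label{eq:heron}\\
p+q=r+s+\tfrac K2(ap+bq-er),\label{eq:sum}\\
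e(r-s)=p(a-d)+q(b-c),\label{eq:diff}\\
4\delta(e)f=(p+q)^2+(a-b+c-d)^2-Ke(a-b)(c-d).\label{eq:bret}
\end{gather}
\end{definition}

A frieze occupies the strip $0\le j-i\le n$ in the $(i,j)$-plane, drawn with \emph{height} $j-i$ and with $i+j$ increasing to the right. The \emph{nodes} of the strip are its integer points and the \emph{midpoints} of the unit segments joining them. A node is \emph{interior} if its height lies in $[1,n-1]$. A \emph{diagonal node} is an integer node with height in $[2,n-2]$.

Consider an array with an entry $z_\alpha$ at each node~$\alpha$, an entry $b_i$ on each line $\{i+\frac12\}\times\R$, and an entry $d_j$ on each line $\R\times\{j+\frac12\}$, where $i,j\in\Z$. Each interior integer node $(i,j)$ is the left corner of a diamond~$\Diamond_{i,j}$, whose entries are $b=b_i$, $d=d_j$, and
\[
\setlength{\arraycolsep}{3pt}
\begin{matrix}
&&a&&\\ &q&&r&\\ e&&&&f\\ &p&&s&\\ &&c&&
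\end{matrix}
\qquad=\qquad
\begin{matrix}
&&z_{(i,j+1)}&&\\
&z_{(i,j+\frac12)}&&z_{(i+\frac12,j+1)}&\\
z_{(i,j)}&&&&z_{(i+1,j+1)}.\\
&z_{(i+\frac12,j)}&&z_{(i+1,j+\frac12)}&\\
&&z_{(i+1,j)}&&
\end{matrix}
\]
\emph{Row~$i$} is the slanted sequence $\Diamond_{i,i+1},\dots,\Diamond_{i,i+n-1}$. Its first member is a \emph{bottom} diamond and its last member is a \emph{top} diamond.

\begin{definition}[{\cite[Definition 4.18]{W}}]
Such an array is a (spherical) \emph{Heronian frieze} of order~$n$ if every $\Diamond_{i,j}$ is a Heronian diamond and the entries at all non-interior nodes vanish.\footnote{The boundary condition displayed in~\cite{W} lists only half of the non-interior midpoints. It is used there in the form given here; see the proof of \cite[Proposition~4.22]{W}.} It is \emph{generic} if $\delta(z_\alpha)\ne0$ at every diagonal node~$\alpha$.
\end{definition}

For an $n$-gon~$P$, let $\zz(P)$ be the array in which $\Diamond_{i,j}$ holds the measurements~\eqref{eq:names} of $(A_i,A_{i+1},A_j,A_{j+1})$. Explicitly,
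\[
z_{(i,j)}=x_{ij},\quad z_{(i+\frac12,j)}=S_{i,i+1,j},\quad z_{(i,j+\frac12)}=S_{i,j,j+1},\quad b_i=d_i=x_{i,i+1}.
\]

\begin{theorem}[{Glide symmetry, cf.~\cite[Theorems 1.10, 4.30]{W}}]\label{thm:glide}
Each $\zz(P)$ is a Heronian frieze invariant under the glide reflection $(i,j)\mapsto(j,i+n)$, and hence under translation by $(n,n)$. Every generic Heronian frieze equals $\zz(P)$ for an $n$-gon~$P$ that is unique up to~$\Aut(\bfS)$.
\end{theorem}

A \emph{traversing path}~$\pi$ runs from an integer node of height~$1$ to one of height $n-1$, by steps $(i,j)\to(i,j+1)$ or $(i,j)\to(i-1,j)$. Its \emph{initial data}~$\zz_\pi$ are the $3n-5$ entries at the nodes it visits and on the lines it crosses. For a midpoint~$\alpha$, let $H_\alpha$ be the value of~$H$ on the entries at the two nearest integer nodes and on the line through~$\alpha$. Initial data are \emph{admissible} if $z_\alpha^2=H_\alpha$ at the midpoints of~$\pi$ and $\delta(z_\alpha)\neq0$ at the diagonal nodes of~$\pi$.

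\begin{theorem}[{Laurent phenomenon, cf.~\cite[Propositions 1.8, 5.1]{W}}]\label{thm:laurent}
Any admissible data $\zz_\pi$ extend to a frieze $\zz(P)$, with $P$ unique up to $\Aut(\bfS)$. Each entry of $\zz(P)$ is a polynomial in $K$ and~$\zz_\pi$ divided by a monomial in the quantities $\delta(z_\alpha)$, where $\alpha$ runs over the diagonal nodes of~$\pi$. The formula depends only on~$\pi$ and the position of the entry. In particular, these formulas recover every generic Heronian frieze from its data on~$\pi$.
\end{theorem}

The second kind of frieze involves only squared distances. Put
\[
M(a,b,c,d,e,f)=\det\begin{bmatrix}
K/2&1&1&1&1\\ 1&0&b&e&a\\ 1&b&0&c&f\\ 1&e&c&0&d\\ 1&a&f&d&0
\end{bmatrix},
\]
and write $M_a,\dots,M_f$ for the partial derivatives of~$M$.

\begin{definition}[{\cite[Section 6]{W}}]
A (spherical) \emph{Cayley-Menger frieze}~$\zh$ is an array with entries on the integer nodes and the lines only, such that $M(\Diamond_{i,j})=0$ for every diamond, and
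\begin{equation}\label{eq:cmbdry}
\begin{aligned}
&c=0,\quad b=e,\quad d=f&&\text{in each bottom diamond},\\
&a=0,\quad d=e,\quad b=f&&\text{in each top diamond}.
\end{aligned}
\end{equation}
It is \emph{coherent} if at every diagonal node $(i,j)$ we have
\begin{equation}\label{eq:coh}
M_e(\Diamond_{i-1,j-1})\,M_f(\Diamond_{i,j})=M_a(\Diamond_{i-1,j})\,M_c(\Diamond_{i,j-1}).
\end{equation}
It is \emph{generic} if $\delta(z_\alpha)\ne0$ at every diagonal node and $H_\alpha\ne0$ at every interior midpoint.
\end{definition}

The \emph{thickening} of~$\pi$ consists of its integer nodes, their translates by $(1,1)$, and the lines crossed by~$\pi$. It carries $3n-4$ entries.

\begin{theorem}[{cf.~\cite[Theorems 1.12, 6.25]{W}}]\label{thm:thick}
A generic coherent Cayley-Menger frieze can be computed by a rational recurrence from its entries on the thickening of any traversing path. No other coherent Cayley-Menger frieze has the same entries there.
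\end{theorem}

\begin{theorem}[{cf.~\cite[Theorems 1.13, 7.5]{W}}]\label{thm:lift}
\leavevmode
\begin{enumerate}
\item Erasing the midpoint entries of a generic Heronian frieze leaves a coherent Cayley-Menger frieze.
\item A generic coherent Cayley-Menger frieze extends to exactly two Heronian friezes, and their midpoint entries are opposite. In particular, it comes from an $n$-gon and has glide symmetry.
\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}
Sections~\ref{sec:tri} and~\ref{sec:quad} treat triangles and quadrilaterals. The four theorems are then proved, in order, in Sections~\ref{sec:glide}--\ref{sec:lift}.

\section{Spherical triangles and their measurements}\label{sec:tri}

We use a model of~$\bfS$ in which $x$ is bilinear. On $W=\C^4$, with coordinates $(t,u,v,w)$, set
\begin{gather*}
\ip{X}{X'}=tw'+wt'-2uu'-2vv',\\
[X_0,X_1,X_2,X_3]=2\det(X_0,X_1,X_2,X_3),\qquad \omega=(1,0,0,K/4).
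\end{gather*}
Then $\ip\omega\omega=K/2$. The matrix of the bilinear form has determinant~$-4$, so
\begin{equation}\label{eq:gram}
[X_0,X_1,X_2,X_3]\,[Y_0,Y_1,Y_2,Y_3]=-\det\bigl(\ip{X_i}{Y_j}\bigr).
\end{equation}

\begin{lemma}
One can identify $\bfS$ with $\{A\in W:\ip AA=0,\ \ip\omega A=1\}$ so that
\[
x(A,B)=\ip AB,\qquad S(A,B,C)=[\omega,A,B,C].
\]
\end{lemma}

\begin{proof}
This set consists of the vectors $(t,u,v,1-Kt/4)$ with $u^2+v^2=\delta(t)$. Send such a vector to $(u,v,R(1-Kt/2))$ if $K\neq0$, and to $(u,v)$ if $K=0$. This is a bijection onto~$\bfS$. Writing $\Delta$ for differences of coordinates, we get
\[
\ip AB=-\tfrac12\ip{A-B}{A-B}=(\Delta u)^2+(\Delta v)^2+\tfrac K4(\Delta t)^2=x(A,B).
\]
In $[\omega,A,B,C]$, subtract $K/4$ times the $t$-row from the $w$-row and expand along the first column. The result is twice the determinant of the three columns $(u,v,1-Kt/2)$, which is $S(A,B,C)$.
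\end{proof}

\begin{remark}
This is the classical light-cone model of constant curvature geometry; see~\cite{LHR}. Lewis and Short~\cite{LS} recently used such Gram matrices to unify theorems of Ptolemy type.
\end{remark}

\begin{lemma}
Let $A,B\in\bfS$, and let $X,Y\in W$ satisfy $\ip\omega X=\ip\omega Y=1$. Put $a=\ip AY$, $b=\ip AX$, $c=\ip BX$, $d=\ip BY$, $e=\ip AB$, $f=\ip XY$. Then
\begin{multline}\label{eq:key}
[\omega,A,X,B]\,[\omega,A,B,Y]\\
=2\delta(e)f+e^2-e(a+b+c+d)+(a-d)(b-c)+\tfrac K2e(ac+bd).
\end{multline}
\end{lemma}

\begin{proof}
The Gram matrix $\Gamma$ of $\omega,A,B$ satisfies $\det\Gamma=2\delta(e)$ and
\[
\Gamma=\begin{bmatrix}K/2&1&1\\1&0&e\\1&e&0\end{bmatrix},\qquad
\adj\Gamma=\begin{bmatrix}-e^2&e&e\\ e&-1&1-Ke/2\\ e&1-Ke/2&-1\end{bmatrix}.
\]
By~\eqref{eq:gram}, the left side of~\eqref{eq:key} is the determinant of the pairings of $\omega,A,B,X$ with $\omega,A,B,Y$. This determinant is $f\det\Gamma-(1,b,c)(\adj\Gamma)(1,a,d)^T$, which is the right side.
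\end{proof}

Taking $Y=X$ gives
\begin{equation}\label{eq:square}
[\omega,A,X,B]^2=H(b,c,e)-2\delta(e)\ip XX.
\end{equation}
For $X\in\bfS$ this is \emph{Heron's equation} $S(A,X,B)^2=H(b,c,e)$. The same formula yields a converse.

\begin{lemma}\label{lem:third}
Let $\delta(e)\ne0$. The pairs $A,B\in\bfS$ with $x(A,B)=e$ form exactly one $\Aut(\bfS)$-orbit. Given such a pair and numbers with $p^2=H(b,c,e)$, exactly one $X\in\bfS$ has $x(A,X)=b$, $x(B,X)=c$, and $S(A,X,B)=p$.
\end{lemma}

\begin{proof}
One such pair is $(0,0,0,1)$, $(e,\sqrt{\delta(e)},0,1-Ke/4)$. For any such pair $\det\Gamma\ne0$, so $\omega,A,B$ extend to a basis of~$W$ by a vector~$N$ orthogonal to all three. Scale~$N$ so that $[\omega,A,N,B]=1$. Then $\ip NN=-1/(2\delta(e))$ by~\eqref{eq:gram}. Thus the Gram matrix and the volume of the basis depend only on~$e$, and the linear map between two such bases restricts to an element of $\Aut(\bfS)$.

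The linear map $X\mapsto(\ip\omega X,\ip AX,\ip BX,[\omega,A,X,B])$ is injective: its first three components vanish together only on~$\C N$, and the last is~$1$ at~$N$. So exactly one $X\in W$ maps to $(1,b,c,p)$. By~\eqref{eq:square} it has $\ip XX=0$, and therefore lies on~$\bfS$.
\end{proof}

\section{Spherical quadrilaterals}\label{sec:quad}

\begin{proposition}\label{prop:quad}
The measurements~\eqref{eq:names} of any four points of~$\bfS$ form a Heronian diamond.
\end{proposition}

\begin{proof}
The equations~\eqref{eq:heron} are Heron's. Formula~\eqref{eq:key} with $(A,X,B,Y)=(A_1,A_2,A_3,A_4)$ computes~$pq$. Adding $2pq$ to $p^2+q^2=H(b,c,e)+H(a,d,e)$ gives
\[
(p+q)^2=4\delta(e)f-\bigl((a-d)-(b-c)\bigr)^2+Ke(ac+bd-bc-ad),
\]
which is~\eqref{eq:bret}. Cramer's rule for five vectors in~$W$ reads
\[
\lambda\omega=sA_1-qA_2+rA_3-pA_4,\qquad \lambda=[A_1,A_2,A_3,A_4].
\]
Pairing it with $\omega$, $A_1$, and~$A_3$ gives
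\[
\tfrac K2\lambda=r+s-p-q,\qquad \lambda=er-ap-bq,\qquad \lambda=es-dp-cq.
\]
The first two equations give~\eqref{eq:sum}, and the last two give~\eqref{eq:diff}.
\end{proof}

\begin{remark}
Cramer's rule and a Gram identity are also the tools of \cite[Section~3]{W}, where they are applied in dimension three.
\end{remark}

\begin{lemma}\label{lem:prop}
Every Heronian diamond satisfies
\begin{equation}\label{eq:rs}
\begin{aligned}
2\delta(e)r&=p\bigl(e+a-d-\tfrac K2ae\bigr)+q\bigl(e+b-c-\tfrac K2be\bigr),\\
2\delta(e)s&=p\bigl(e-a+d-\tfrac K2de\bigr)+q\bigl(e-b+c-\tfrac K2ce\bigr).
\end{aligned}
\end{equation}
Moreover:
\begin{enumerate}
\item If $\delta(e)\ne0$, then \eqref{eq:bret} and~\eqref{eq:rs} express $f,r,s$ as polynomials in $K,a,b,c,d,e,p,q$ divided by~$\delta(e)$.
\item If $c=p=s=0$, then $b=e$, $f=d$, $r=q$.
\item If $a=q=r=0$, then $d=e$, $f=b$, $s=p$.
\end{enumerate}
\end{lemma}

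\begin{proof}
Eliminating $s$ or~$r$ from the linear equations \eqref{eq:sum} and~\eqref{eq:diff} gives~\eqref{eq:rs}, and (1) follows. In (2) and~(3), the first two equalities come from~\eqref{eq:heron}, since $H(0,y,y')=-(y-y')^2$. The third comes from~\eqref{eq:sum}, where $ap+bq-er$ vanishes: by~\eqref{eq:diff} in case~(2), and term by term in case~(3).
\end{proof}

\section{Heronian friezes and glide symmetry}\label{sec:glide}

By a \emph{triangulation} we mean a triangulation of a convex $n$-gon, with vertices labeled cyclically modulo~$n$, by $n-3$ of its diagonals. Its \emph{edges} are these diagonals and the $n$ sides.

\begin{proposition}\label{prop:polygon}
Let numbers $x_{ij}$ and $S_{ijk}$, with $i<j<k$, be assigned to the edges and triangles of a triangulation~$G$. Suppose that Heron's equation holds on each triangle and that $\delta(x_{ij})\ne0$ on each diagonal of~$G$. Then these numbers are measurements of an $n$-gon, which is unique up to $\Aut(\bfS)$.
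\end{proposition}

\begin{proof}
Place the endpoints of one diagonal on~$\bfS$. Then attach the triangles one at a time, each along a diagonal already placed, so that each adds one new vertex. By Lemma~\ref{lem:third}, the first step can be done in exactly one way up to $\Aut(\bfS)$, and each later step in exactly one way.
\end{proof}

Along a traversing path~$\pi$, the interval $[i,j]$ grows from two vertices to~$n$. Each step adds the triangle $(i,j,j+1)$ or $(i-1,i,j)$, and these triangles form a triangulation~$G_\pi$. The diagonal nodes of~$\pi$ correspond to its diagonals, the midpoints to its triangles, and the two ends and $n-2$ lines to its sides. By Proposition~\ref{prop:polygon},
\begin{equation}\label{eq:path}
\text{admissible data on $\pi$ extend to some $\zz(P)$, with $P$ unique up to $\Aut(\bfS)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:glide}]
The array $\zz(P)$ is a Heronian frieze by Proposition~\ref{prop:quad}, since measurements with a repeated vertex vanish. It has glide symmetry because $x_{ij}=x_{ji}$ and $S_{ijk}=S_{jki}$. The square of the glide reflection is translation by~$(n,n)$.

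Let $\zz$ be a generic Heronian frieze, and let $\pi_i$ be the straight path from $(i,i+1)$ to $(i,i+n-1)$. We claim that a Heronian frieze agreeing with~$\zz$ on~$\pi_i$ agrees with it on all of row~$i$. Go up the row. In the bottom diamond, $a,d,e,q$ lie on~$\pi_i$, and Lemma~\ref{lem:prop}(2) gives the other entries. In each middle diamond, $a,d,e,q$ lie on~$\pi_i$, the entries $b,c,p$ belong to the previous diamond, and Lemma~\ref{lem:prop}(1) gives $f,r,s$. In the top diamond, $b,c,e,p$ belong to the previous diamond, and Lemma~\ref{lem:prop}(3) gives the rest. This proves the claim.

For each $m\in\Z$, use~\eqref{eq:path} to choose $P_m$ such that $\zz(P_m)$ agrees with~$\zz$ on~$\pi_m$. Row~$i$ contains the data of~$\pi_{i+1}$, so by the claim the two friezes agree on all rows $i\ge m$. Any given entry and its glide image lie in these rows once $m$ is small enough. Hence $\zz$ has glide symmetry and is periodic. The periodic friezes $\zz$ and $\zz(P_0)$ agree on all rows $i\ge0$, so they are equal. Uniqueness of the polygon follows from~\eqref{eq:path}.
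\end{proof}

\section{Laurent expressions for Heronian friezes}\label{sec:laurent}

Fix a triangulation~$G$, and consider the $n$-gons with $\delta(x_{ik})\ne0$ on all diagonals of~$G$. Call a measurement \emph{Laurent} if, on this set, it is a polynomial with rational coefficients in~$K$, the measurements of the edges and triangles of~$G$, and the inverses of these~$\delta(x_{ik})$.

\begin{proposition}\label{prop:laurent}
For every vertex~$l$ and every edge $\{i,k\}$ of~$G$, the measurements $x_{il}$, $x_{kl}$, and $S_{ikl}$ are Laurent.
\end{proposition}

\begin{proof}
Fix~$l$, and call an edge \emph{good} if the statement holds for it. The three edges of a triangle of~$G$ containing~$l$ are good.

Suppose that $\{i,j,k\}$ is a triangle of~$G$ and that $\{i,k\}$ is a good diagonal. The four points $(A_i,A_j,A_k,A_l)$ give a Heronian diamond by Proposition~\ref{prop:quad}. Its entries $b,c,e,p$ are measurements of the triangle, and $a,d,q$ are Laurent because $\{i,k\}$ is good. Since $e=x_{ik}$, Lemma~\ref{lem:prop}(1) shows that $f=x_{jl}$, $r=S_{ijl}$, and $s=S_{jkl}$ are Laurent. So $\{i,j\}$ and $\{j,k\}$ are good.

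Every triangle of~$G$ can be reached from the first one by crossing diagonals, so all edges are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laurent}]
The first assertion is~\eqref{eq:path}. Every entry of $\zz(P)$ has the form $x_{il}$ or $S_{i,i+1,l}$, and $\{i,i+1\}$ is an edge of~$G_\pi$. So the entry is Laurent by Proposition~\ref{prop:laurent}. The last assertion follows from Theorem~\ref{thm:glide}.
\end{proof}

\begin{remark}
The remaining $S_{ijk}$ do not occur in a frieze, but they are Laurent too (cf.~\cite[Proposition~5.11]{W}). Let $A,B$ be the ends of a diagonal of~$G$, and take $N$ as in the proof of Lemma~\ref{lem:third}. Then $\ip NX=-[\omega,A,X,B]/(2\delta(e))$ for all~$X$. Hence~\eqref{eq:gram} writes $S_{ijk}=[\omega,A,N,B]\,[\omega,A_i,A_j,A_k]$ as minus a determinant with Laurent entries.
\end{remark}

\begin{remark}
Passing from triangle to triangle is also the idea behind the matrix product formulas for cluster variables of surfaces~\cite{MW}. Here it explains why no $S_{ijk}$ occurs in a denominator, a point raised in the introduction of~\cite{FS}. Up to a constant, the only quantity ever inverted is the Gram determinant $\det\Gamma$ of a diagonal being crossed.
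\end{remark}

\begin{remark}
The statement of \cite[Proposition~5.1]{W} assumes nonvanishing only along~$\pi$, and its proof concerns the extension $\zz(P)$, as does Theorem~\ref{thm:laurent}. A non-generic frieze need not equal this extension. Take $P=(A,B,C,B)$ and $P'=(A',B,C,B)$ with $x(A',B)=x(A,B)$, $x(A',C)\ne x(A,C)$, and $\delta(x(A,C))\ne0$. The rows $i\le1$ of $\zz(P)$ and the rows $i\ge2$ of $\zz(P')$ fit together into a Heronian frieze. It has the same admissible data on~$\pi_1$ as~$\zz(P)$, but a different entry at $(3,5)$.
\end{remark}

\section{Cayley-Menger friezes}\label{sec:cm}

\begin{lemma}\label{lem:cm}
We have $M(a,b,c,d,e,f)=0$ if and only if $a,\dots,f$ are the squared distances~\eqref{eq:names} of a quadrilateral in~$\bfS$. For every such quadrilateral,
\begin{equation}\label{eq:partials}
M_e=-2rs,\qquad M_f=-2pq,\qquad M_a=2ps,\qquad M_c=2qr.
\end{equation}
\end{lemma}

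\begin{proof}
For a quadrilateral, $M$ is the Gram determinant of the five vectors $\omega,A_1,\dots,A_4$ in~$W$, so it vanishes. Number the rows and columns from~$0$. The variable $x_{ij}$ occupies two symmetric positions, so $\partial M/\partial x_{ij}$ is $2(-1)^{i+j}$ times the minor omitting row~$i$ and column~$j$. By~\eqref{eq:gram} this minor is $-\sigma_i\sigma_j$, where $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(s,q,r,p)$. This proves~\eqref{eq:partials}.

Conversely, let $M=0$. The matrix defines a symmetric form on~$\C^5$ whose quotient by its radical is nondegenerate of dimension at most~$4$. This quotient embeds isometrically in~$W$, since both spaces have orthonormal bases. So the matrix is the Gram matrix of some $\omega',A_1,\dots,A_4\in W$. Here $\ip{\omega'}{\omega'}=K/2$, and $\omega'\ne0$ because $\ip{\omega'}{A_1}=1$. By Witt's theorem \cite[Chapter~IV, \S1.5]{S}, two nonzero vectors with the same scalar square in a nondegenerate quadratic space are related by an isometry. We may therefore take $\omega'=\omega$, and then $A_1,\dots,A_4\in\bfS$.
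\end{proof}

\begin{remark}
For $K=0$, formulas~\eqref{eq:partials} go back to Dziobek~\cite{D}. Reading them as cofactors is familiar from the theory of central configurations; see~\cite{M}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Consider the chain of $n-1$ diamonds whose left corners lie on~$\pi$. Each of their corners lies in the thickening or on the boundary of the strip. A line through one of them, followed to the left, stays in the chain until it crosses~$\pi$ or leaves the strip through a top or bottom diamond. In the latter case its entry is that diamond's~$e$, by~\eqref{eq:cmbdry}. So all entries of the chain are known.

We compute the diamonds $\Diamond_{i,j}$ to the right of the chain in order of increasing $i+j$. Those of $\Diamond_{i-1,j-1}$, $\Diamond_{i-1,j}$, $\Diamond_{i,j-1}$ that exist lie in the chain or to its right, so they are already known. The second supplies $a,d,e$, and the third supplies $b,c,e$. For a top or bottom diamond, \eqref{eq:cmbdry} gives the rest.

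Otherwise $(i,j)$ is a diagonal node and only~$f$ is missing. By Lemma~\ref{lem:cm} and~\eqref{eq:key},
\begin{gather*}
M_f(\Diamond_{i,j})=-4\delta(e)f+(\text{a polynomial in }K,a,b,c,d,e),\\
M_e(\Diamond_{i-1,j-1})^2=4H_{(i-\frac12,j)}H_{(i,j-\frac12)}.
\end{gather*}
By genericity, \eqref{eq:coh} is a linear equation for~$f$ with nonzero leading coefficient. Its coefficients involve only known entries, so any coherent frieze with the same initial data has the same~$f$.

The reflection $(i,j)\mapsto(-j,-i)$ swaps $b\leftrightarrow d$ and $e\leftrightarrow f$ in each diamond. It preserves $M$, \eqref{eq:cmbdry}, \eqref{eq:coh}, and genericity, so the same argument works to the left of the chain.
\end{proof}

\section{Cayley-Menger friezes vs.\ Heronian friezes}\label{sec:lift}

Coherence was introduced in~\cite{FS}, following Leaf's work on the Kashaev equation~\cite{L}. We use it directly as the condition that signs chosen diamond by diamond can be made consistent.

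\begin{proof}[Proof of Theorem~\ref{thm:lift}]
(1) By Theorem~\ref{thm:glide} the frieze is some $\zz(P)$. Thus \eqref{eq:cmbdry} holds, and Lemma~\ref{lem:cm} gives $M=0$ on each diamond. By~\eqref{eq:partials}, each side of~\eqref{eq:coh} is four times the product of the entries at the four midpoints next to~$(i,j)$.

(2) Use Lemma~\ref{lem:cm} to realize each diamond of the given frieze~$\zh$ by its own quadrilateral. This equips the diamond with values $p,q,r,s$ that make it Heronian and satisfy~\eqref{eq:partials}. Both properties survive if we negate all four values. A value at the midpoint~$\alpha$ is a square root of~$H_\alpha$. So it is nonzero if $\alpha$ is interior, and is zero otherwise, by~\eqref{eq:cmbdry}. It remains to make neighboring diamonds agree at their common midpoint.

Going up each row, negate the values of one diamond at a time, as needed, so that consecutive diamonds agree. Rows $i-1$ and~$i$ share the midpoints $(i,j+\frac12)$ with $i+1\le j\le i+n-2$. Let $s_j$ and~$q_j$ be their respective values there, so that $s_j/q_j=\pm1$. For a diagonal node $(i,j)$, let $\rho$ and~$\rho'$ be the values at $(i-\frac12,j)$ and $(i+\frac12,j)$. By~\eqref{eq:partials}, coherence at $(i,j)$ says that
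\[
(-2\rho s_{j-1})(-2\rho'q_j)=(2\rho s_j)(2q_{j-1}\rho').
\]
As $\rho\rho'\neq0$, the sign $s_j/q_j$ does not depend on~$j$. So we can negate the values of whole rows, working outwards from row~$0$, until all neighboring rows agree. The result is a Heronian frieze extending~$\zh$. Negating all its midpoint entries gives a second one.

Any Heronian extension of~$\zh$ is generic. By Theorem~\ref{thm:glide} it comes from an $n$-gon, so it has glide symmetry and satisfies~\eqref{eq:partials}. The ratio of two extensions is~$\pm1$ at each interior midpoint. Since $\zh$ determines $pq$, $qr$, $rs$, and $sp$ in every diamond, this ratio is the same at interior midpoints on adjacent sides of a diamond. Such adjacencies connect all interior midpoints, so the ratio is constant. Hence there are exactly two extensions.
\end{proof}

\end{document}
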